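\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title{Explicit lifts of local dihedral actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bouw and Wewers proved that, in odd characteristic $p$, all actions of
the dihedral group of order $2p$ on a power series ring $k[[t]]$ lift to
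characteristic zero. We give a short and elementary proof. The group
acts on a formal annulus by a closed formula, and the lift is the
quotient of this annulus by the involution which exchanges its two ends.
\end{abstract}

\section{Introduction}

\subsection{}

Fix an algebraically closed field $k$ of characteristic $p>0$. By a
{\sl local action} of a finite group $G$ we mean an injective
homomorphism $\phi:G\to\Aut_k(k[[t]])$.

\begin{prob}[The local lifting problem]\label{LLP}
  Given $\phi$, find a complete discrete valuation ring $R$ of
  characteristic zero with residue field $k$, and an $R$-linear action
  of $G$ on $R[[y]]$, such that $R[[y]]\otimes_R k$ and $k[[t]]$ are
  isomorphic as $k$-algebras with $G$-action.
\end{prob}

When this is possible, $\phi$ is said to {\sl lift over $R$}. A smooth
projective curve with a group action lifts to characteristic zero
exactly when the local actions of all stabilizers do (\cite{GM98},
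\cite{BM}), and this accounts for the interest in Problem \ref{LLP}.

From now on $p$ is odd and
\[
   G=D_p=\langle\,\sigma,\tau \mid \sigma^p=\tau^2=(\tau\sigma)^2=1\,\rangle .
\]
The {\sl conductor} of a local $G$-action is $h:=\ord_t(\sigma(t)/t-1)$.
We write $W(k)$ for the ring of Witt vectors and $\zeta$ for a primitive
$p$th root of unity. Our aim is a new proof of the following theorem of
Bouw and Wewers \cite[Theorem 1.2]{BW}, which we state with an explicit
coefficient ring.

\begin{thm}\label{main}
  All local $D_p$-actions lift to characteristic zero. If the conductor
  is $h$, there is a lift over $R=W(k)[\zeta,\pi]$, where
  $\pi^h=(\zeta-1)/(\zeta+1)$.
\end{thm}

The lift fits on one line. Write $y=u+v$ with $uv=\pi^2$. Then
\begin{equation}\label{formula}
   \sigma(y)=u\Big(\frac{1+v^h}{1+u^h}\Big)^{1/h}
            +v\Big(\frac{1+u^h}{1+v^h}\Big)^{1/h},
   \qquad \tau(y)=-y .
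\end{equation}
The expression for $\sigma(y)$ is symmetric in $u$ and $v$, and is
therefore a power series in $y$. The dihedral relations hold because
$\sigma$ and $\tau$ act on $u^h$ by M\"obius transformations. One reads
off the reduction by putting $\pi=v=0$. Making these three sentences
precise takes only Hensel's lemma, Weierstrass division and the additive
form of Hilbert's Theorem 90. All conductors are treated at once.

\subsection{}

The proof in \cite{BW} extends the theory of Hurwitz trees, developed
for $\ZZ/p$ by Green--Matignon \cite{GM99} and Henrio \cite{HenrioTree}.
It classifies group actions on the boundary of a disc, realizes Hurwitz
trees by equivariant patching, and then constructs suitable trees, by
separate arguments for $h<p$ and $h>p$. Bouw, Wewers and Zapponi
\cite[Proposition 1.4, Theorem 2.1]{BWZ} made the construction for $h<p$
very short; their proof still depends on the realization theorem and on
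the trees for $h>p$. Obus \cite[Proposition 1.11]{Obus}, adapting a
deformation argument of Pop, reduces the problem to $h<2p$. The recent
preprints of Kalita--Ray \cite{KR} and Hayashi \cite{Hayashi} on
dihedral groups of order $2p^n$ quote the case $n=1$ as their starting
point. None of these results is used below.

Our construction is modelled on the lift of $\ZZ/p$ due to Sekiguchi,
Oort and Suwa \cite{SOS}, written as a power series as in \cite{GM98}
and \cite{BM}. There one takes a M\"obius transformation of order $p$ and
extracts an $h$th root at one of its fixed points:
$\sigma(y)^h=\zeta y^h/(1+y^h)$. M\"obius transformations are also known
to lift $D_p$ when $h=1$, see \cite{CM}. The obstacle to combining the
two ideas is that a reflection exchanges the two fixed points, so a
cover of the disc branched at only one of them is not equivariant. We
use instead the Chebyshev cover $u+v\mapsto u^h+v^h$, which is branched
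at both. On the annulus $uv=\pi^2$ it becomes the extraction of an $h$th
root again.

Wild actions on annuli and nodes have been studied by Henrio
\cite{HenrioNode} and Maugeais \cite{Maugeais}, and Chebyshev
polynomials occur, in a different role, in the description of the
deformation ring for conductor one in \cite{BM}. To our knowledge, the
lift \eqref{formula} has not appeared before.

\subsection{}

The argument is particular to dihedral groups. It does not recover the
realization theorem for Hurwitz trees, nor the results of \cite{BWZ} on
$\ZZ/p\rtimes\ZZ/m$ for $m>2$.

We bring a local action into normal form in \S\ref{normalsec} and lift
the normal form in \S\ref{liftsec}, which proves Theorem \ref{main}. The
final section is not part of the proof; it compares the construction
with the differential forms of \cite{BW} and \cite{BWZ}.

One convention is used throughout. Let $B$ be a complete local ring with
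maximal ideal $\m_B$, in which $h$ is invertible. By Hensel's lemma, each
$a\in 1+\m_B$ has exactly one $h$th root in $1+\m_B$, which we call
$a^{1/h}$. By uniqueness, this root is compatible with products and with
local homomorphisms.

\section{Group actions in characteristic $p$}\label{normalsec}

This section shows that a local $G$-action is determined by its
conductor. The result is standard Artin--Schreier theory (compare
\cite[\S 2.3]{BW}); we include a proof.

\begin{prop}\label{normal}
  The conductor $h$ of a local $G$-action is odd and prime to $p$. For a
  suitable choice of the parameter $t$, the action is given by
  \begin{equation}\label{normaleq}
     \sigma(t)=t\,(1+t^h)^{-1/h},\qquad \tau(t)=-t .
  \end{equation}
\end{prop}

\begin{proof}
The group $G$ acts on $L=k((t))$, preserving the valuation $\ord$. The
extension $L/L^{\sigma}$ is cyclic of degree $p$, and $1$ has trace
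zero. By Hilbert's Theorem 90, the equation
\[
    \sigma(x)=x+1
\]
has a solution $x\in L$. Every solution has a pole, because $\sigma$
acts trivially on the residue field. Choose a solution whose pole has
the least possible order, and call this order $h$.

The norm $N=\prod_{i=0}^{p-1}\sigma^i(t)$ is fixed by $\sigma$, and
$\ord N=p$. If $p$ divided $h$, then $x-aN^{-h/p}$ would be a solution
with a smaller pole, for a suitable $a\in k$. Hence $p\nmid h$. Next,
$\sigma\tau(x)=\tau\sigma^{-1}(x)=\tau(x)-1$, so $(x-\tau(x))/2$ is a
solution as well. Its pole has order at most $h$, hence exactly $h$. We
may thus assume that $\tau(x)=-x$.

Since $p\nmid h$ and $k$ is algebraically closed, we can change the
parameter so that $x=t^{-h}$. Then
\[
   (\sigma(t)/t)^h=(1+t^h)^{-1},\qquad (\tau(t)/t)^h=-1 .
\]
The constant term of $\sigma(t)/t$ is a $p$th root of unity in $k$, so
it equals $1$. This gives the formula for $\sigma(t)$, and shows that
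$h$ is the conductor. The second equation shows that $\tau(t)/t$ is a
constant, which is $\pm1$ because $\tau^2=1$. Its $h$th power being
$-1$, the constant is $-1$ and $h$ is odd.
\end{proof}

\section{Group actions on the annulus and on the disc}\label{liftsec}

Here we lift the action \eqref{normaleq}. Let $h$ be a positive odd
integer prime to $p$, and put
\[
    c:=\frac{\zeta-1}{\zeta+1},\qquad\text{so that}\qquad
    \frac{1+c}{1-c}=\zeta .
\]
As $p$ is odd, $c$ is a uniformizer of $W(k)[\zeta]$. Adjoining a root
$\pi$ of the Eisenstein polynomial $X^h-c$, we get a complete discrete
valuation ring $R$ of characteristic zero, with uniformizer $\pi$ and
residue field $k$.

\subsection{The annulus}

Consider the complete local ring
\[
    A:=R[[u,v]]/(uv-\pi^2).
\]
Let $\iota$ be the $R$-automorphism of $A$ which exchanges $u$ and $v$,
and put $y:=u+v$. Restriction to one branch of the special fiber is the
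homomorphism
\[
    \rho:A\to k[[t]],\qquad u\mapsto t,\quad v\mapsto 0,
\]
extending the residue map $R\to k$.

\begin{lem}\label{ring}
  The ring $A$ is a domain, and its subring of $\iota$-invariants is the
  power series ring $R[[y]]$.
\end{lem}

\begin{proof}
Put $z:=u-v$. Since $2$ is a unit, $R[[u,v]]=R[[y,z]]$, and the relation
$uv=\pi^2$ becomes
\[
    z^2=(y-2\pi)(y+2\pi).
\]
Weierstrass division shows that $A$ is free over $R[[y]]$, with basis
$1,z$. The displayed equation for $z$ is Eisenstein at the prime
$y-2\pi$ of the factorial ring $R[[y]]$, so $A$ is a domain. Finally,
$\iota$ fixes $y$ and sends $z$ to $-z$.
\end{proof}

\subsection{The action}

The power series
\[
    e:=\Big(\frac{1+v^h}{1+u^h}\Big)^{1/h}\in R[[u,v]]
\]
has constant term $1$. Therefore the substitutions
\[
   \sigma:(u,v)\mapsto(ue,\,ve^{-1}),\qquad
   \tau:(u,v)\mapsto(-u,\,-v)
\]
have invertible linear parts, and define $R$-automorphisms of
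$R[[u,v]]$. Both fix $uv$, so they induce automorphisms of $A$, which we
denote by the same letters.

\begin{prop}\label{action}
  The automorphisms $\sigma$ and $\tau$ of $A$ commute with $\iota$, and
  $\sigma^p=\tau^2=(\tau\sigma)^2=1$.
\end{prop}

\begin{proof}
The first assertion follows from $\iota(e)=e^{-1}$, and $\tau^2=1$ is
clear. Put $U:=u^h$. In $A$ we have $u^hv^h=c^2$, whence
\[
    \sigma(U)=\frac{u^h(1+v^h)}{1+u^h}=\frac{U+c^2}{1+U},
    \qquad
    \sigma(U\pm c)=\frac{(1\pm c)(U\pm c)}{1+U}.
\]
Moreover $\tau(U)=-U$, because $h$ is odd. The elements $U\pm c$ are
nonzero, since $\rho$ maps them to $t^h$. In the fraction field of $A$,
the element $w:=(U+c)/(U-c)$ thus satisfies
\begin{equation}\label{weq}
    \sigma(w)=\zeta w,\qquad \tau(w)=w^{-1}.
\end{equation}

Let $\alpha$ be either $\sigma^p$ or $(\tau\sigma)^2$. By \eqref{weq},
$\alpha$ fixes $w$, and hence also $U=c\,(w+1)/(w-1)$. On the other hand,
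$\sigma$ multiplies $u$ by a unit with residue $1$, and $\tau$
multiplies it by $-1$. Both act trivially on the residue field of $A$,
and $\tau$ occurs an even number of times in $\alpha$. It follows that
$\alpha(u)=\epsilon u$ with $\epsilon\in1+\m_A$. Now $\alpha(U)=U$ gives
$\epsilon^h=1$, so $\epsilon=1$ by the uniqueness of $h$th roots.
Therefore $\alpha$ fixes $u$ and $v=\pi^2/u$, and $\alpha=1$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Let $\phi$ be a local $G$-action with conductor $h$. By Proposition
\ref{normal}, $h$ is odd and prime to $p$, and we may suppose that
$\phi$ is given by \eqref{normaleq}. Proposition \ref{action} provides
an $R$-linear action of $G$ on $A$ which commutes with $\iota$. By Lemma
\ref{ring}, it restricts to an action on $R[[y]]$, namely
\[
    \sigma(y)=ue+ve^{-1},\qquad \tau(y)=-y .
\]
Since $\rho(y)=t$, the restriction of $\rho$ to $R[[y]]$ identifies
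$R[[y]]\otimes_R k$ with $k[[t]]$. We have
\[
    \rho(\sigma(y))=t\,\rho(e)=t\,(1+t^h)^{-1/h},\qquad
    \rho(\tau(y))=-t .
\]
So the action on $R[[y]]$ reduces to $\phi$; in particular, it is
faithful. This proves the theorem. \qed

\section{Chebyshev polynomials and differential forms}

We end by describing the lift in terms of the coordinate $y$ alone. Let
$T_n\in\ZZ[x]$ be the Chebyshev polynomial, normalized by
$T_n(s+s^{-1})=s^n+s^{-n}$, and put
\[
    g:=\frac{T_h+2}{T_h-2}.
\]
Taking $s=u/\pi$ gives $u^h+v^h=c\,T_h(y/\pi)$. Hence
\[
    w^2=\frac{u^h+v^h+2c}{u^h+v^h-2c}=g(y/\pi).
\]
By \eqref{weq}, $\sigma$ multiplies this function by $\zeta^2$, and
$\tau$ inverts it. The logarithmic derivative of $g$ has a simple form.

\begin{prop}\label{form}
  Let $h>0$ be odd and prime to $p$. On $\PP^1_k$, the differential
  $\omega:=\dd g/g$ is equal to
  \[
      \frac{-4h\;\dd x}{T_{h+1}(x)-T_{h-1}(x)} .
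  \]
  It has no zero on the affine line, has order $h-1$ at infinity, and
  changes sign under $x\mapsto-x$.
\end{prop}

\begin{proof}
We have $\omega=-4T_h'\,\dd x/(T_h^2-4)$. For $x=s+s^{-1}$,
\[
   T_h'(x)=h\,\frac{s^h-s^{-h}}{s-s^{-1}},\qquad
   T_h(x)^2-4=(s^h-s^{-h})^2 .
\]
The formula follows from $(s-s^{-1})(s^h-s^{-h})=T_{h+1}(x)-T_{h-1}(x)$.
This polynomial is monic and even, of degree $h+1$, which gives the
remaining assertions.
\end{proof}

\begin{rem}
  A logarithmic differential with these properties is what is
  constructed, for $h<p$, in \cite[\S 5]{BW}. In \cite{BWZ} such forms
  are called good deformation data and are obtained, for $h<p$, by
  reducing Belyi maps; our $g$ is a map of this kind. Proposition
  \ref{form} needs no bound on $h$. It shows that, for the group $D_p$,
  a Hurwitz tree with a single component exists for every conductor.
\end{rem}

\end{document}
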